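# A short proof of cohomological finite generation for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Touzé and van der Kallen proved that $H^*(\Gamma,A)$ is finitely generated whenever a reductive group $\Gamma$ over a field acts on a finitely generated commutative algebra $A$. We give a short proof from classical invariant theory and textbook representation theory. It uses no strict polynomial functors, and it assumes neither the Friedlander–Suslin theorem nor the Srinivas–van der Kallen theorem. The necessary cohomology classes come from the Koszul complex of the $p$-centre of the enveloping algebra, together with the Steinberg module.

## 1. Introduction

**Theorem** (Touzé–van der Kallen [TvdK]). *Let $k$ be a field. Let $\Gamma$ be an affine group scheme of finite type over $k$ such that the identity component of $(\Gamma_{\bar k})_{\rm red}$ is reductive. Let $\Gamma$ act rationally, by algebra automorphisms, on a finitely generated commutative $k$-algebra $A$. Then $H^*(\Gamma,A)$ is a finitely generated $k$-algebra.*

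This covers all reductive linear algebraic groups and all finite group schemes, in every characteristic. The hypothesis on $\Gamma$ is equivalent to geometric reductivity, and to the finite generation of all the rings $A^\Gamma$ (see [W] and [vdK2, §2]). So the statement contains both Theorem 1.1 and Theorem 1.2 of [TvdK].

### Previous proofs

The theorem is due to Evens [E] for finite groups and to Friedlander and Suslin [FS] for finite group schemes. Van der Kallen [vdK1, vdK2] set up the general strategy and treated $SL_2$, as well as $SL_3$ in characteristic two. The two proofs in [TvdK] both rest on three substantial results.

1. Touzé's universal classes [T1], constructed with strict polynomial bifunctors and Troesch's $p$-complexes.
2. The Friedlander–Suslin theorem for all Frobenius kernels, in its precise form [FS, Theorem 1.5].
3. The theorem of Srinivas and van der Kallen [SvdK] on finite good filtration dimension, proved by resolving the diagonal in a product of Grassmannians.

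The construction of the classes was later simplified by Touzé [T2] and van der Kallen [vdK3], using Chałupnik's work [Ch] on the Frobenius twist of strict polynomial functors. See [T3] for a survey. These are the simplest versions of the proof that I know. They still use functor cohomology, and they still need (2) and (3).

### What is new

The proof below assumes none of (1)–(3).

* Proposition 1 replaces (1) and (2). It concerns only the first Frobenius kernel, and is proved with one differential graded algebra and one exact functor.
* Proposition 3 replaces (3). It is proved by restricting to a Borel subgroup and using Hilbert's syzygy theorem.
* A short induction (Proposition 4) and a long exact sequence (§5) then give the theorem. We never have to prove that a spectral sequence stops.

In particular, finite generation for finite group schemes comes out as a special case instead of being assumed.

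### Sources of the ideas

Proposition 1(a) goes back to Friedlander and Parshall [FP]. Proposition 1(b) is inspired by Petrov's decomposition of the de Rham complex of $BG$ [P]. He first decomposes after Frobenius pullback, as Bhatt and Vologodsky had done for varieties, and then uses a Frobenius splitting of $BG$. Using the Steinberg module to undo a Frobenius twist is a classical device, going back to Andersen, Haboush and Cline–Parshall–Scott; see [J, II.10].

The degeneration in §5 is that of Popov, Grosshans [Gr] and Mathieu [M]. Van der Kallen [vdK1] brought it to this problem, along with graded syzygies. Enlarging the coefficient ring during an induction on Frobenius height is an idea from the second proof in [TvdK]. The argument with permanent cycles is that of Evens. The truncation in Proposition 3 is a familiar device in the study of derived categories of rational singularities.

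## 2. Conventions and classical facts

Cohomology commutes with field extension, and finite generation can be checked after field extension. So we assume that $k$ is algebraically closed. In characteristic zero $\Gamma$ is linearly reductive, and the theorem is Hilbert's. So we assume that $k$ has characteristic $p>0$. Embed
$$\Gamma\subset G=SL_n,\qquad n\ge 2,\quad p\nmid n .$$

All representations are rational. A *$G$-algebra* is a finitely generated commutative $k$-algebra with $G$-action. A *$(G,R)$-module* is a module over the $G$-algebra $R$ with a compatible $G$-action. It is *finite* if it is finitely generated over $R$. A *graded* $G$-algebra is nonnegatively graded with $k$ in degree $0$, and group actions preserve gradings. The same words apply to other groups.

A module over a cohomology ring is called *noetherian* if its submodules that are homogeneous for the cohomological degree satisfy the ascending chain condition. We write $D^+(G)$ for the bounded below derived category of $G$-modules, and $k[V]=\operatorname{Sym}(V^*)$.

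The superscript $(r)$ denotes base change along the automorphism $x\mapsto x^{p^r}$ of $k$. If $G_r$ is the $r$-th Frobenius kernel, then $G/G_r=G^{(r)}\cong SL_n$. For a $G$-algebra $C$, the twist $C^{(r)}$ is a $G^{(r)}$-algebra. The Frobenius map $C^{(r)}\to C$ is finite and $G$-equivariant, and its image is the set of $p^r$-th powers. When $C$ is graded, we multiply degrees in $C^{(r)}$ by $p^r$, so that this map is graded.

Let $\mathfrak g=\operatorname{Lie}G$. Let $T\subset B$ be a maximal torus and the Borel subgroup of negative roots, and let $\rho$ be the sum of the fundamental weights. Put $\operatorname{ind}=\operatorname{ind}_B^G$. For dominant $\lambda$ put $\nabla(\lambda)=\operatorname{ind}k_\lambda$ and $\lambda^*=-w_0\lambda$. A *good filtration* is an exhaustive ascending filtration whose quotients are modules $\nabla(\lambda)$.

Besides basic homological algebra and highest weight theory, we use the following facts.

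**(A) Invariant theory** (Nagata, Haboush, Richardson; see [vdK2, §§2–3] for group schemes). These statements hold for $\Gamma$, and in particular for $G$.

* If $R$ is a $\Gamma$-algebra and $M$ is a finite $(\Gamma,R)$-module, then $R^\Gamma$ is finitely generated and $M^\Gamma$ is finite over it.
* If $R\to R'$ is a surjection of $\Gamma$-algebras and $b\in (R')^\Gamma$, then some power $b^d$ with $d>0$ lifts to $R^\Gamma$. One can take $d$ to be a power of $p$. (Lift a power $(x+b)^{p^rm}\in R'[x]$, where $p\nmid m$, and take the coefficient of $x^{p^r(m-1)}$.)
* The quotient $G/\Gamma$ is affine. Hence restriction and evaluation at $1$ give a ring isomorphism $H^*(G,(k[G]\otimes A)^\Gamma)\cong H^*(\Gamma,A)$ [J, I.4.6, I.5.13].

**(B) Induction.**

* For a bounded complex $N$ of $B$-modules, $H^*(B,N)=H^*(G,\mathrm{R}\operatorname{ind}N)$ [J, I.4.5].
* The functors $\mathrm R^j\operatorname{ind}$ commute with tensoring by $G$-modules and vanish for $j>\dim G/B$ [J, I.4.8, I.5.12].
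* For dominant $\lambda$ and $j>0$, $\mathrm R^j\operatorname{ind}k_\lambda=0$ (Kempf; [J, II.4.5]).
* For dominant $\lambda,\mu$, the Cartan product $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ is surjective [J, II.14.20].

**(C) Good filtrations.**

* A module with a good filtration has no higher $G$-cohomology. Tensor products and direct summands of such modules have good filtrations [J, II.4.13, II.4.16, II.4.21].
* The algebra $k[\mathfrak g]$ has a good filtration. Indeed $k[\mathfrak{gl}_n]$ has one [AJ, 4.3], and $k[\mathfrak g]$ is a direct summand of it because $p\nmid n$.
* The $G\times G$-module $k[G]$ has a good filtration with quotients $\nabla(\lambda)\boxtimes\nabla(\lambda^*)$, one for each dominant $\lambda$ (Donkin, Koppinen; [J, II.4.20]).

**(D) The first Frobenius kernel.**

* Let $U$ be the enveloping algebra of $\mathfrak g$. The rule $x\mapsto x^p-x^{[p]}$ defines a $G$-linear map $\xi$ from $\mathfrak g^{(1)}$ to the centre of $U$. By the Poincaré–Birkhoff–Witt theorem, $U$ is free over $\operatorname{Sym}(\mathfrak g^{(1)})$. The quotient $u=U/(\operatorname{im}\xi)$ is the algebra dual to $k[G_1]$ [J, I.9.6].
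* The Steinberg module $\mathrm{St}=\nabla((p-1)\rho)$ is simple and projective as a $G_1$-module [J, II.3.18, II.10.2].
* Injective $G$-modules are injective over $G_1$ [J, I.4.12, I.5.13].

## 3. Descent through the first Frobenius kernel

Put $Q=G/G_1$ and $V=\mathfrak g^{(1)}$. Grade $k[V]$ by placing $V^*$ in degree $2$. We also regard $k[V]$ as a complex with zero differential.

Let $I$ be the standard injective resolution of the $G$-module $k$, with $I^j=k[G^{j+1}]$ and $G$ acting by simultaneous translation. The Alexander–Whitney product makes $I$ a differential graded (dg) algebra with $G$-action. The complex of $Q$-modules $I^{G_1}$ has cohomology $H^*(G_1,k)$.

**Proposition 1.** *There is a $Q$-equivariant homomorphism of graded algebras $\sigma:k[V]\to H^*(G_1,k)$ with the following properties.*

*(a) If $R$ is a $Q$-algebra and $M$ is a finite $(G,R)$-module, then $H^*(G_1,M)$ is finite over $R\otimes k[V]$.*

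*(b) The map $\sigma$ is induced by a morphism $k[V]\to I^{G_1}$ in $D^+(Q)$.*

**Proof.** Let $\Lambda$ be the exterior algebra on $V$, with $V$ in homological degree $1$ and zero differential. Let $E=U\otimes\Lambda$ be the Koszul dg algebra, with $dv=\xi(v)$ for $v\in V$. There are $G$-equivariant maps of augmented dg algebras
$$u\xleftarrow{\ \simeq\ }E\longrightarrow\Lambda .$$
The left one is a quasi-isomorphism because $U$ is free over $\operatorname{Sym}V$. The right one is given by the augmentation of $U$, which kills $\xi(V)$.

For $X\in\{u,E,\Lambda\}$, let $\operatorname{Bar}(X)=\bigoplus_{b\ge0}X^{\otimes b}$ be the bar complex. The part $(X^{\otimes b})_a$ of homological degree $a$ has total degree $a+b$. For an $X$-module $M$ concentrated in degree $0$, let
$$\mathcal C(X,M)=\bigoplus_{a,b\ge0}\operatorname{Hom}_k\big((X^{\otimes b})_a,M\big)$$
be the corresponding cochain complex. Its differential is the sum of the bar differential, which raises $b$, and the differential induced by that of $X$, which raises $a$.

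Concatenation makes $\mathcal C(X):=\mathcal C(X,k)$ a dg algebra and $\mathcal C(X,M)$ a dg module over it. The complex $\mathcal C(u,M)$ is the Hochschild complex of $G_1$, with its cup product. The map $\mathcal C(u,M)\to\mathcal C(E,M)$ is a quasi-isomorphism, since each $E^{\otimes b}\to u^{\otimes b}$ is one.

The cohomology of $\mathcal C(\Lambda)$ is $\operatorname{Ext}^*_\Lambda(k,k)=k[V]$, with $V^*$ in bidegree $(a,b)=(1,1)$. Define $\sigma$ to be the map induced on cohomology by the equivariant dg algebra maps
$$\mathcal C(\Lambda)\longrightarrow\mathcal C(E)\xleftarrow{\ \simeq\ }\mathcal C(u).$$

*Proof of (a).* Filter $\mathcal C(E,M)$ by $a$. The differential of $\mathcal C(\Lambda)$ preserves $a$. So we obtain a first quadrant spectral sequence of $R\otimes k[V]$-modules converging to $H^*(G_1,M)$. Its first page is computed by forgetting the differential of $E$. By the Künneth formula, this page is
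$$\operatorname{Ext}^*_{U\otimes\Lambda}(k,M)=\operatorname{Ext}^*_U(k,M)\otimes k[V].$$
The Lie algebra cohomology $\operatorname{Ext}_U^*(k,M)$ is a subquotient of the finite $R$-module $\operatorname{Hom}_k(\bigwedge\mathfrak g,M)$. Thus the first page is finite over the noetherian ring $R\otimes k[V]$. The same follows for the limit page, and then for $H^*(G_1,M)$.

*Proof of (b).* We first construct the morphism in $D^+(G)$, using three observations.

First, $\mathcal C(\Lambda)$ is the direct sum of its subcomplexes with fixed $a$. Each of these has cohomology only in degree $2a$. Truncation therefore gives an isomorphism $k[V]\cong\mathcal C(\Lambda)$ in $D^+(G)$ that is the identity on cohomology.

Second, the terms of $\mathcal C(E)$ need not be rational, so we replace this complex. The complex $\operatorname{Bar}(E)$ is rational and has finite-dimensional homology in each degree. It therefore contains a quasi-isomorphic $G$-subcomplex $Y$ with finite-dimensional terms. To construct it, start with $Y_{-1}=0$. Then choose a finite-dimensional submodule $Y_i\subset d^{-1}(Y_{i-1})$ containing cycles that span $H_i$ and preimages of all the boundaries in $Y_{i-1}$. Restriction $\mathcal C(E)\to Y^*$ is a quasi-isomorphism.

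Third, let $G$ act on the total complex $\mathcal C(u,I)$ through conjugation on $u$ and the given action on $I$. The inclusions of $\mathcal C(u)$ and of $I^{G_1}$ in this complex are $G$-equivariant quasi-isomorphisms. This holds for the former because $I$ resolves $k$, and for the latter because the $I^j$ are injective over $G_1$.

Together these give a morphism $f$ in $D^+(G)$ that induces $\sigma$:
$$f:\quad k[V]\cong\mathcal C(\Lambda)\longrightarrow Y^*\xleftarrow{\ \simeq\ }\mathcal C(u)\xrightarrow{\ \simeq\ }\mathcal C(u,I)\xleftarrow{\ \simeq\ }I^{G_1}.$$

The group $G_1$ acts trivially on the two ends, but not on the complexes between them. To repair this, consider the functor from $G$-modules to $Q$-modules
$$\Psi(N)=\operatorname{Hom}_{G_1}(\mathrm{St},\mathrm{St}\otimes N).$$
It is exact because $\mathrm{St}$ is projective over $G_1$. If $G_1$ acts trivially on $N$, then $\Psi(N)=\operatorname{End}_{G_1}(\mathrm{St})\otimes N=N$, naturally in $N$, because $\mathrm{St}$ is simple over $G_1$. Hence $\Psi(f)$ is a morphism $k[V]\to I^{G_1}$ in $D^+(Q)$. On cohomology it induces $\Psi(\sigma)=\sigma$. ∎

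**Corollary 2.** *Let $R$ be a $Q$-algebra and $M$ a $(G,R)$-module. If $H^*(Q,H^*(G_1,M))$ is noetherian over $H^*(Q,R\otimes k[V])$, then $H^*(G,M)$ is noetherian over $H^*(G,R)$.*

**Proof.** A bounded below complex $K$ of $Q$-modules has a hypercohomology spectral sequence with $E_2^{ij}=H^i(Q,H^j(K))$. From the second page on, it is functorial on $D^+(Q)$. For $K=(M\otimes I)^{G_1}$ it is the Hochschild–Serre spectral sequence
$$E_2^{ij}(M)=H^i(Q,H^j(G_1,M))\Longrightarrow H^{i+j}(G,M).$$
The product on $I$ and the cup product of Hochschild cochains of $Q$ make $E(R)$ a spectral sequence of algebras, and $E(M)$ a module over it.

By Proposition 1(b), the ring homomorphism
$$(1\otimes\sigma)_*:H^*(Q,R\otimes k[V])\longrightarrow E_2(R)$$
is induced by a morphism $R\otimes k[V]\to R\otimes I^{G_1}=(R\otimes I)^{G_1}$ in $D^+(Q)$. The source of this morphism has zero differential, so its spectral sequence degenerates at the second page. Hence the image of $(1\otimes\sigma)_*$ lies in the ring $Z\subset E_2(R)$ of permanent cycles.

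The hypothesis now shows that $E_2(M)$ satisfies the ascending chain condition on bigraded $Z$-submodules. So does its subquotient $E_\infty(M)=\operatorname{gr}H^*(G,M)$, on which $Z$ acts through $E_\infty(R)=\operatorname{gr}H^*(G,R)$. The filtration is finite in each degree. A strictly increasing chain of graded submodules of $H^*(G,M)$ therefore gives a strictly increasing chain in $E_\infty(M)$, and so must be finite. ∎

## 4. Tame algebras

Call a graded $G$-algebra *tame* if it is a graded equivariant quotient of $\operatorname{ind}(D)\otimes S$, where $D$ and $S$ are polynomial rings in finitely many variables of positive degree, and:

* $D$ is a graded $B$-algebra in which each variable spans a $B$-module $k_\lambda$ with $\lambda$ dominant;
* $S$ is a graded $G$-algebra with a good filtration.

The algebra $\operatorname{ind}(D)$ has one summand $\nabla(\lambda)$ for each monomial of weight $\lambda$, and its multiplication is the Cartan product. By (B) it is generated by the summands belonging to the variables, so it is finitely generated. Likewise, for dominant $\nu$, the $\operatorname{ind}(D)$-module $\operatorname{ind}(D\otimes k_\nu)$ is generated by $\nabla(\nu)$.

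If $C$ is tame, then by (C) so is $C\otimes k[\mathfrak g]$, with $\mathfrak g^*$ placed in any positive degree.

**Proposition 3.** *If $C$ is tame and $M$ is a finite graded $(G,C)$-module, then $H^*(G,M)=\bigoplus_iH^i(G,M)$ is finite over $C^G$.*

**Proof.** We may assume that $C=\operatorname{ind}(D)\otimes S$. Then $C=\operatorname{ind}(P)$ for the polynomial ring $P=D\otimes S$, and evaluation is a map of $B$-algebras $C\to P$.

Call a $(B,P)$-module $N$ *small* if $H^*(B,N)$ is finite over $C^G$. This ring is noetherian by (A). So if all but one of the terms in a finite exact sequence of $(B,P)$-modules are small, the remaining term is small too.

*Step 1. Every finite graded $(B,P)$-module is small.*

Let $\lambda$ and $\nu$ be dominant. By (B),
$$H^*(B,P\otimes\nabla(\lambda)\otimes k_\nu)=H^*\big(G,\operatorname{ind}(D\otimes k_\nu)\otimes S\otimes\nabla(\lambda)\big).$$
The coefficient module on the right has a good filtration and is finite over $C$. So $P\otimes\nabla(\lambda)\otimes k_\nu$ is small, by (C) and (A).

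The socle of $\nabla(\lambda)$ is the simple module of highest weight $\lambda$, and all other composition factors have smaller highest weights. Induction on highest weights shows that $P\otimes W\otimes k_\nu$ is small for every finite-dimensional $G$-module $W$ and every dominant $\nu$.

Next we remove the condition on $\nu$. The evaluation map $\nabla(\rho)\to k_\rho$ is a nonzero $B$-fixed vector in $\nabla(\rho)^*\otimes k_\rho$. Exterior multiplication by this vector gives a finite exact sequence of $B$-modules
$$0\to k\to\nabla(\rho)^*\otimes k_\rho\to\textstyle\bigwedge^2\nabla(\rho)^*\otimes k_{2\rho}\to\cdots\to0 .$$
Tensor it with $P\otimes W\otimes k_\nu$, and induct on the least $m\ge0$ for which $\nu+m\rho$ is dominant. This shows that $P\otimes W\otimes k_\nu$ is small for all $W$ and all $\nu$. A finite-dimensional $B$-module $X$ is filtered by characters, so $P\otimes X$ is small.

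Now let $N$ be any finite graded $(B,P)$-module. It is a quotient of some $P\otimes X$, with $X$ a finite-dimensional graded $B$-module. Repeating this with the kernel and using Hilbert's syzygy theorem, we reduce to the case where $N$ is graded free over $P$. In that case let $X$ be the lowest nonzero homogeneous component of $N$. Then $P\otimes X\to N$ is injective, and its cokernel is graded free of smaller rank. Induction on the rank completes Step 1.

*Step 2. Passage from $B$ to $G$.*

Choose a graded equivariant resolution $\cdots\to L^{-1}\to L^0\to M\to0$ with $L^i=C\otimes W_i$, where the $W_i$ are finite-dimensional graded $G$-modules. Put $a=\dim G/B+2$, and take the canonical truncation
$$N=\tau_{\ge-a}(P\otimes_CL).$$
This is a bounded complex of finite graded $(B,P)$-modules, with $N^i=P\otimes W_i$ for $-a<i\le0$. By Step 1, its hypercohomology $H^*(B,N)$ is finite over $C^G$.

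The natural map $\tau_{\ge-a}L\to N$ gives by adjunction a morphism in $D^+(G)$,
$$\varphi:\quad M\cong\tau_{\ge-a}L\longrightarrow\operatorname{ind}N\longrightarrow\mathrm R\operatorname{ind}N,$$
which commutes with multiplication by elements of $C^G$.

The first arrow is an isomorphism on the terms of degree greater than $-a$. By (B), the terms $N^i$ with $i>-a$ are acyclic for $\operatorname{ind}$. The modules $\mathrm R^j\operatorname{ind}N^{-a}$ contribute only in total degrees $j-a\le-2$. So $\varphi$ is an isomorphism on cohomology in all degrees $\ge0$.

It follows that the composite of $\varphi$ with $\mathrm R\operatorname{ind}N\to\tau_{\ge0}\mathrm R\operatorname{ind}N$ is an isomorphism. Thus $\varphi$ has a left inverse in $D^+(G)$, and it induces a $C^G$-linear injection
$$H^*(G,M)\hookrightarrow H^*(G,\mathrm R\operatorname{ind}N)=H^*(B,N).$$
Since $C^G$ is noetherian, the proposition follows. ∎

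**Proposition 4.** *Let $r\ge0$. Let $R\to C$ be a map of $G^{(r)}$-algebras such that $C$ is tame for $G^{(r)}$ and finite over $R$. Regard both as $G$-algebras. If $M$ is a finite graded $(G,C)$-module, then $H^*(G,M)$ is noetherian over $H^*(G,R)$.*

**Proof.** We induct on $r$. If $r=0$, then $C^G$ is finite over the noetherian ring $R^G$ by (A), and Proposition 3 applies.

Let $r\ge1$. Grade $M'=H^*(G_1,M)$ by the sum of the cohomological degree and the degree in $M$. By Proposition 1(a), it is a finite graded $(Q,C\otimes k[V])$-module. Put
$$S'=k[V]^{(r-1)}=k[\mathfrak g^{(r)}].$$
The Frobenius map $S'\to k[V]$ is finite, so $M'$ is a finite graded $(Q,C\otimes S')$-module. The algebra $C\otimes S'$ is tame for $G^{(r)}=Q^{(r-1)}$, and it is finite over $R\otimes S'$.

Apply the induction hypothesis to $Q\cong SL_n$. It shows that $H^*(Q,M')$ is noetherian over $H^*(Q,R\otimes S')$. This ring acts through $H^*(Q,R\otimes k[V])$, so $H^*(Q,M')$ is noetherian over the latter ring too. Now apply Corollary 2. ∎

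## 5. Proof of the theorem

We use the following observation twice.

$(*)$ *Suppose an algebra $A'$ with a group action has an exhaustive multiplicative filtration by submodules $A'_0\subset A'_1\subset\cdots$, with $1\in A'_0$. Then the map $\bigoplus_iA'_it^i\to A'$ given by $t\mapsto1$ induces a surjection of cohomology rings.*

Indeed, every Hochschild cocycle has its coefficients in some $A'_i$.

First filter $A\neq0$ by the powers of a finite-dimensional $\Gamma$-submodule that contains $1$ and generates $A$. By $(*)$, **we may assume that $A$ is a graded $\Gamma$-algebra.**

### Step 1. The filtration of $k[G]$

We recall the classical filtration of [Gr], with proofs. Define the *height* of a weight by $h(\lambda)=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. It is positive on positive roots and on nonzero dominant weights. Only finitely many dominant weights have a given height.

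Put $O_\lambda=\nabla(\lambda)\boxtimes\nabla(\lambda^*)$. This is the induced module of $G\times G$ with highest weight $(\lambda,\lambda^*)$, so $\operatorname{Ext}^1_{G\times G}(O_\lambda,O_\mu)=0$ unless $\lambda>\mu$. We can therefore sort the filtration in (C) by height. This gives an exhaustive $G\times G$-filtration $k=F_0\subset F_1\subset\cdots$ of $k[G]$ with
$$F_i/F_{i-1}=\bigoplus_{h(\lambda)=i}O_\lambda .$$

From now on $G$ acts through the first factor and $\Gamma$ through the second. Every nonzero $G$-submodule of $F_j/F_{j-1}$ has a weight of height $j$. So $F_i$ is the largest $G$-submodule of $k[G]$ whose weights all have height at most $i$. Consequently $F_iF_j\subset F_{i+j}$.

Lift the highest weight vectors of $O_\lambda$ and $O_\mu$ to weight vectors in $F_{h(\lambda)}$ and $F_{h(\mu)}$. Their product is nonzero because $k[G]$ is a domain. It has weight $\lambda+\mu$, so it does not lie in $F_{h(\lambda+\mu)-1}$. By Frobenius reciprocity, the multiplication of $\operatorname{gr}k[G]$ on $O_\lambda\otimes O_\mu$ is therefore a nonzero multiple of the Cartan product onto $O_{\lambda+\mu}$. By (B), the $O_\lambda$ with $\lambda$ fundamental generate $\operatorname{gr}k[G]$.

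It follows that the Rees algebra
$$\mathcal O=\bigoplus_iF_it^i,\qquad \mathcal O/t\mathcal O=\operatorname{gr}k[G],$$
is finitely generated.

### Step 2. Degeneration to a tame algebra

Put
$$R=(\mathcal O\otimes A)^\Gamma,\qquad C=(\operatorname{gr}k[G]\otimes A)^\Gamma .$$
By (A), these are finitely generated. They are graded $G$-algebras, the degree being the filtration index $i$ plus the degree in $A$.

The element $t\in R^G$ is a nonzerodivisor on $\mathcal O\otimes A$, so left exactness of invariants gives an inclusion $R/tR\subset C$. Apply (A) to the surjection $\mathcal O\otimes A\to\operatorname{gr}k[G]\otimes A$ and to finitely many generators of $C$. We obtain an $r$ such that
$$c^{p^r}\in R/tR\quad\text{for all }c\in C.\tag{$**$}$$
In particular, $C$ is finite over $R$.

We claim that $C$ is tame. As a $G$-module,
$$C=\bigoplus_iC_i,\qquad C_i=\bigoplus_{h(\lambda)=i}\nabla(\lambda)\otimes\big(\nabla(\lambda^*)\otimes A\big)^\Gamma .$$
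Let $J_i\subset C_i$ be the sum of the weight spaces of height less than $i$. Since all weights of $C_j$ have height at most $j$, the sum $J=\bigoplus_iJ_i$ is a graded ideal. It is $B$-stable.

On each copy of $\nabla(\lambda)$, the projection $C\to C/J$ is the evaluation map $\nabla(\lambda)\to k_\lambda$. So $B$ acts on $C/J$ through $T$, with dominant weights, and the adjoint algebra map $C\to\operatorname{ind}(C/J)$ is an isomorphism.

Choose finitely many homogeneous weight vectors of positive degree that generate $C/J$. They define a surjection $D\to C/J$ with $D$ as in §4. This surjection splits as a map of $B$-modules, because $B$ acts through $T$ on both sides. Thus $\operatorname{ind}(D)\to C$ is surjective, which proves the claim.

### Step 3. Conclusion

By $(**)$, $R/tR$ is a graded $(G,C^{(r)})$-submodule of $C$, and hence is finite over $C^{(r)}$. By transport of structure, $C^{(r)}$ is tame for $G^{(r)}$ and finite over $R^{(r)}$. Proposition 4 shows that $H^*(G,R/tR)$ is noetherian over $H^*(G,R^{(r)})$.

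The ring $R^{(r)}$ acts on $R/tR$ through the Frobenius map $R^{(r)}\to R$. Therefore $H^*(G,R/tR)$ is noetherian over
$$\mathcal H=H^*(G,R).$$
The long exact cohomology sequence of
$$0\to R\xrightarrow{\ t\ }R\to R/tR\to0$$
embeds $\mathcal H/t\mathcal H$ in $H^*(G,R/tR)$. So $\mathcal H/t\mathcal H$ is a noetherian $\mathcal H$-module.

Grade $\mathcal H$ by the sum of the cohomological degree and the degree in $R$. Its degree zero part is $k$, and $t$ belongs to the ideal $\mathcal H_+$ spanned by the elements of positive degree. Since $\mathcal H_+/t\mathcal H$ is finitely generated, $\mathcal H_+$ is generated as a one-sided ideal by finitely many homogeneous elements. By induction on the degree, these elements generate $\mathcal H$ as a $k$-algebra.

Finally, $R=\bigoplus_i(F_i\otimes A)^\Gamma t^i$ is the Rees algebra of an exhaustive filtration of $(k[G]\otimes A)^\Gamma$. By $(*)$ and (A), there is a surjection of $k$-algebras
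$$\mathcal H\twoheadrightarrow H^*\big(G,(k[G]\otimes A)^\Gamma\big)\cong H^*(\Gamma,A).$$
Hence $H^*(\Gamma,A)$ is finitely generated. ∎

The usual statement for modules follows. If $M$ is a finite $(\Gamma,A)$-module, apply the theorem to the square-zero extension $A\oplus M$. This shows that $H^*(\Gamma,M)$ is finite over $H^*(\Gamma,A)$.
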